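\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathcal R}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\square}

\title{Duality for Vector-Valued Jack Polynomials\\ and Jack Polynomials of Plane Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a duality theorem for the symmetric vector-valued Jack polynomials of every shape. It exchanges a shape with its complement in a rectangle, and the parameter $\alpha$ with $1-\alpha$. For a single column it is the classical duality of Jack polynomials. The Cauchy kernel is the polynomial of minimal degree of Dunkl and Luque, and the duality persists at singular values of $\alpha$, where there may be no Jack basis. Letting a rectangular shape grow, we obtain a basis $J_\pi$ of a polynomial ring, indexed by all plane partitions and depending on $\alpha$ and on a level $\ell$. We give an explicit differential operator of which the $J_\pi$ are eigenfunctions, Pieri rules which are symmetric in the three axes, and a Cauchy identity with kernel $\det(1-ZW)^\ell$ and explicit product coefficients.
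\end{abstract}

\section{Introduction}

A vector-valued Jack polynomial is a simultaneous eigenfunction of the Cherednik--Dunkl operators, with values in the irreducible $\Sym_N$-module attached to a partition $\lambda$. These polynomials were defined by Griffeth \cite{Gr}. Dunkl \cite{Du} studied the symmetric ones, and Dunkl and Luque \cite{DL} constructed the whole family from a Yang--Baxter graph. Their Macdonald analogues appear in \cite{DL2}. Bechtloff Weising \cite{BW} obtained a Pieri rule for these analogues, and a stable limit in which the first row of $\lambda$ becomes infinite. Relations with ordinary Jack polynomials at special parameters are found in \cite{CDL}.

The ordinary Jack polynomials have a fundamental symmetry, which transposes the partition and inverts the parameter \cite{Mac,St}. It is equivalent to the dual Cauchy identity. To our knowledge no counterpart was known for the vector-valued polynomials. The usual proof uses power sums in infinitely many variables, and these are not available when the shape $\lambda$ fixes the number of variables.

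We show that such a symmetry exists for every shape. Let $\lambda^c$ be the complement of $\lambda$ in a rectangle with $n$ rows. The symmetric Jack polynomials $P_T$ are indexed by column-strict tableaux $T$, and we prove that
\begin{equation}\label{main1}
\sum_T P_T(x;\alpha)\otimes P_{T^c}(y;1-\alpha)\quad\text{does not depend on }\alpha .
\end{equation}
Here $T$ has shape $\lambda$ and entries $0,\dots,n-1$, and $T^c$ is the complementary tableau. The sum is a projection of the symmetric polynomial of minimal degree of the rectangle, computed in \cite[Section 5.4]{DL}. The proof writes the quadratic Cherednik--Dunkl operator as an element of $U(\gl_n)$, in a form in which $\alpha\mapsto1-\alpha$ is the antipode. Dunkl and Luque ask what happens at singular values of $\alpha$. We prove that the commuting operators for $(\lambda,\alpha)$ and $(\lambda^c,1-\alpha)$ remain transposes of each other at every $\alpha\ne0,1$.

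The same computation produces Jack polynomials indexed by plane partitions. Modules with a basis indexed by plane partitions were constructed by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. Proch\'azka \cite{Pr} related their rational form to the algebra $\mathcal W_{1+\infty}$, whose triality was found by Gaberdiel and Gopakumar \cite{GG}. These modules are defined by their matrix coefficients, and several authors have looked for polynomials that play for them the role which Jack polynomials play for the Fock space \cite{MT,WW,Ze}. We obtain such polynomials in all degrees, as limits of the polynomials of \cite{DL}. They are eigenfunctions of an explicit differential operator in variables $z_{pq}$, and they satisfy
\begin{equation}\label{main2}
\det(1-ZW)^\ell=\sum_\pi c_\pi\,J_\pi(z;\alpha)\,J_{\pi'}(w;1-\alpha),
\end{equation}
where $c_\pi$ is an explicit product. The Pieri coefficients which appear, and their threefold symmetry, are those of \cite{FJMM,Pr}. What is new is the polynomial realization, the operator, and the identities \eqref{main1} and \eqref{main2}. The proofs use only the results of \cite{DL} recalled below and classical facts about $\gl_n$, $\Sym_N$ and plane partitions.

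The paper is arranged as follows.

Section~\ref{s2} recalls the symmetric Jack polynomials and identifies their leading terms with Gelfand--Tsetlin vectors.

In Section~\ref{s3} the quadratic operator is expressed in terms of $\gl_n$.

Section~\ref{s4} contains the duality theorem, the identity \eqref{main1}, and the statement at singular values.

Section~\ref{s5} computes the coefficients of the Pieri rule, first for any shape and then for rectangles.

In Section~\ref{s6} we construct the polynomials $J_\pi$ and prove \eqref{main2} and the triality.

\section{Symmetric vector-valued Jack polynomials}\label{s2}

\subsection{Cherednik--Dunkl operators}

Let $\alpha$ be an indeterminate and $\F=\mathbb Q(\alpha)$. For a partition $\lambda$ of $N$ let $V_\lambda$ be the irreducible $\Sym_N$-module, with its seminormal basis of reverse standard tableaux $\tau$. Put $M_\lambda=\F[x_1,\dots,x_N]\otimes V_\lambda$. Unlike \cite{DL}, we write operators on the left.

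Let $K_{ij}$ exchange $x_i$ and $x_j$, and let $\sigma_{ij}$ be the action of the transposition $(i\,j)$ on $V_\lambda$. The group $\Sym_N$ acts on $M_\lambda$ by $s_{ij}=K_{ij}\sigma_{ij}$, and its invariants are called \emph{symmetric}. Write $s_i=s_{i,i+1}$, $\partial_i=\partial/\partial x_i$, and
\[
\mathcal D_i=\partial_i+\frac1\alpha\sum_{j\ne i}\frac1{x_i-x_j}(1-K_{ij})\sigma_{ij},\qquad
\xi_i=\alpha x_i\mathcal D_i+\sum_{j>i}s_{ij}.
\]
The $\xi_i$ are the commuting operators denoted $\tilde\xi_i$ in \cite[Section 3.3]{DL}. Let $\theta$ be the permutation $1\mapsto N$, $i\mapsto i-1$ ($i>1$), and let $\Psi=x_N\theta$. One has
\begin{gather}
s_i\xi_i=\xi_{i+1}s_i+1,\qquad s_i\xi_j=\xi_js_i\quad(j\ne i,i+1),\label{hecke}\\
\xi_i\Psi=\Psi\xi_{i+1}\quad(i<N),\qquad \xi_N\Psi=\Psi(\xi_1+\alpha).\label{psi}
\end{gather}
In particular the symmetric polynomials in the $\xi_i$ commute with $\Sym_N$.

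We use the following facts from \cite[Sections 4.1 and 5.2]{DL}. For $v\in\N^N$ let $v^+$ be its decreasing rearrangement.
\begin{enumerate}
\item The space $M_\lambda$ has a basis of simultaneous eigenvectors $J_{v,\tau}$ of the $\xi_i$. Apart from $x^v$, the polynomial $J_{v,\tau}$ contains only monomials $x^{v'}$ such that $v'^+$ is strictly dominated by $v^+$, or $v'^+=v^+$ and $v'$ is strictly dominated by $v$. If $v=v^+$, the coefficient of $x^v$ is $\tau$.
\item Let $T$ be the filling of $\lambda$ obtained from $\tau$ by replacing each $i$ by $v^+_i$. The eigenvalues of $J_{v,\tau}$ form the multiset
\[
\Sp(T)=\{\alpha T(s)+c(s):s\in\lambda\},
\]
where the content $c(s)$ is the column of $s$ minus its row.
\item The symmetric elements of $M_\lambda$ have a basis $J_T$ indexed by the column-strict tableaux $T$ with entries in $\N=\{0,1,\dots\}$. Each $J_T$ is a linear combination, with nonzero coefficients, of the $J_{v,\tau}$ whose filling is $T$.
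\end{enumerate}
From now on \emph{tableau} means column-strict tableau. The entries of a tableau increase strictly along diagonals. Hence $\Sp(T)$ consists of $N$ distinct elements and determines $T$.

\subsection{Gelfand--Tsetlin leading terms}

Fix $n$ at least equal to the number of rows of $\lambda$. Let $W_\lambda$ be the space of symmetric elements of $M_\lambda$ of degree less than $n$ in each variable. For $0\le p,r<n$ let $e^{(i)}_{pr}$ be the operator in the variable $x_i$ which sends $x_i^r$ to $x_i^p$ and kills the other powers of $x_i$. Put $e_{pr}=\sum_ie^{(i)}_{pr}$. By Schur--Weyl duality, the $e_{pr}$ make $W_\lambda$ the irreducible $\gl_n$-module of shape $\lambda$.

Let $\gl_k$ be spanned by the $e_{pr}$ with $p,r<k$, and let $T^{<k}$ be the shape formed by the entries of $T$ less than $k$. The Gelfand--Tsetlin basis $(g_T)$ of $W_\lambda$ is indexed by the tableaux with entries less than $n$. The line spanned by $g_T$ is the intersection, over all $k$, of the $\gl_k$-isotypic components of shape $T^{<k}$. We choose the $g_T$ with rational coefficients. Put
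\[
\mathsf m=\sum_rr^2e_{rr},\qquad \mathsf m(T)=\sum_{s\in\lambda}T(s)^2 .
\]

\begin{Lemma}\label{lead}
If the entries of $T$ are less than $n$, then a multiple $P_T$ of $J_T$ has the form
\[
P_T=g_T+\text{eigenvectors of $\mathsf m$ in $W_\lambda$ with eigenvalues less than $\mathsf m(T)$}.
\]
\end{Lemma}

\begin{proof}
Let $\mu$ be the list of entries of $T$ in decreasing order. Each exponent occurring in $J_T$ is a rearrangement of $\mu$ or of a partition strictly dominated by $\mu$. In the second case the sum of squares is smaller. In both cases the parts are less than $n$.

The coefficient of $x^\mu$ is a nonzero combination of those $\tau$ which give the filling $T$. The variables with exponent less than $k$ in $x^\mu$ are the last $|T^{<k}|$ variables, and in each such $\tau$ their indices fill the shape $T^{<k}$. So the coefficient is isotypic of shape $T^{<k}$ for the group permuting these indices. By Schur--Weyl duality, the part of $J_T$ supported on the rearrangements of $\mu$ is $\gl_k$-isotypic of shape $T^{<k}$ for every $k$.
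\end{proof}

\section{The quadratic operator}\label{s3}

Define
\begin{equation}\label{L}
L=\frac1{2\alpha}\Big(\sum_i\xi_i^2-\sum_{s\in\lambda}c(s)^2\Big),\qquad\text{so that}\qquad
LJ_T=\sum_{s\in\lambda}\Big(\frac\alpha2T(s)^2+T(s)c(s)\Big)J_T .
\end{equation}

\subsection{Reduction to pairs of variables}

Put $\vartheta_i=x_i\partial_i$ and $r_{ij}=x_i/(x_i-x_j)$. For $i<j$ let $X_{ij}=r_{ij}+r_{ji}K_{ij}$ and $X_{ji}=1-X_{ij}$. Then
\begin{equation}\label{xi}
\xi_i=\alpha\vartheta_i+\sum_{j\ne i}X_{ij}\sigma_{ij}.
\end{equation}
The operators $X_{ij}$ are isobaric divided differences. The next lemma is the associative Yang--Baxter equation which they are known to satisfy; see \cite{Jo} for the link between Cherednik operators and the Cremmer--Gervais $r$-matrix.

\begin{Lemma}\label{aybe}
For distinct $i,j,k$ one has $X_{ij}X_{ik}+X_{jk}X_{ji}+X_{ki}X_{kj}=1$.
\end{Lemma}

\begin{proof}
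We may take $\{i,j,k\}=\{1,2,3\}$. The two cyclic orders give the assertions
\[
X_{12}X_{13}+X_{13}X_{23}-X_{23}X_{12}=X_{13},\qquad
X_{13}X_{12}+X_{23}X_{13}-X_{12}X_{23}=X_{13}.
\]
Expand either left side, using $r_{ij}+r_{ji}=1$ and $r_{ij}r_{jk}=r_{ik}(r_{ij}+r_{jk}-1)$. The terms in $K_{12}$ and $K_{23}$ cancel, and the coefficient of $K_{13}$ is $r_{31}$. The coefficient of the identity is $r_{13}(r_{12}+r_{23})-r_{12}r_{23}=r_{13}$. Only one $3$-cycle occurs, with coefficient $r_{32}r_{21}-r_{31}(r_{32}+r_{21}-1)=0$.
\end{proof}

Define
\[
Q=\sum_{p>r}\ \sum_{0<\delta<p-r}\delta\;e_{p-\delta,p}\,e_{r+\delta,r}.
\]
The two factors in each term commute.

\begin{Proposition}\label{twobody}
On $W_\lambda$ one has
\[
L=\frac\alpha2\,\mathsf m+\sum_{i<j}\max(\vartheta_i,\vartheta_j)K_{ij}+Q .
\]
\end{Proposition}

\begin{proof}
Expand $\sum\xi_i^2$ in powers of $\alpha$ by \eqref{xi}. The coefficient of $\alpha^2$ is $\sum\vartheta_i^2=\mathsf m$.

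Since $X_{ij}$ is idempotent, $X_{ij}^2+X_{ji}^2=1$. Also $\sigma_{ij}\sigma_{ik}=\sigma_{jk}\sigma_{ji}=\sigma_{ki}\sigma_{kj}$. By Lemma~\ref{aybe}, the coefficient of $\alpha^0$ is $\binom N2$ plus the sum of all $3$-cycles acting on $V_\lambda$. This is a scalar, and evaluation on constants shows that it equals $\sum c(s)^2$.

The coefficient of $\alpha$ is $\sum_{i<j}Y_{ij}\sigma_{ij}$, where
\[
Y_{ij}=(\vartheta_i-\vartheta_j)X_{ij}+X_{ij}(\vartheta_i-\vartheta_j)+2\vartheta_j .
\]
On symmetric elements $\sigma_{ij}$ acts as $K_{ij}$, so $Y_{ij}\sigma_{ij}$ acts as $Y_{ij}K_{ij}$. One has
\[
X_{12}(x_1^px_2^r)=\sum_{r\le m\le p}x_1^mx_2^{p+r-m}\quad(p\ge r),\qquad
X_{12}(x_1^px_2^r)=-\sum_{p<m<r}x_1^mx_2^{p+r-m}\quad(p<r).
\]
The first two terms of $Y_{12}$ multiply the $m$th summand by $2(m-r)$. Exchanging $p$ and $r$, we get
\[
\tfrac12Y_{12}K_{12}(x_1^px_2^r)=\max(p,r)\,x_1^rx_2^p+\sum_m|m-p|\,x_1^mx_2^{p+r-m},
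\]
where $m$ lies strictly between $p$ and $r$. In the last sum the larger exponent decreases by some $\delta$, the smaller one increases by $\delta$, and the coefficient is $\delta$. Summed over all pairs of variables, this is $Q$.
\end{proof}

For a single row or column, the action of $Q$ is the squeezing rule used in \cite{BR} to expand Jack polynomials in monomials or Slater determinants.

\subsection{An element of the enveloping algebra}

\begin{Proposition}\label{omega}
Let
\[
\Omega(\alpha)=\frac{2\alpha-1}4\,\mathsf m+\frac12\sum_{p,r}\max(p,r)\,e_{pr}e_{rp}+Q .
\]
On $W_\lambda$ one has $L=\Omega(\alpha)-\frac14\sum_p\big(p+n(n-1)\big)e_{pp}$.
\end{Proposition}

\begin{proof}
Since $\sum_{i\ne j}e^{(i)}_{pr}e^{(j)}_{rp}=e_{pr}e_{rp}-e_{pp}$, we have
\[
\sum_{i<j}\max(\vartheta_i,\vartheta_j)K_{ij}=\frac12\sum_{p,r}\max(p,r)(e_{pr}e_{rp}-e_{pp}).
\]
It remains to use $\sum_{r=0}^{n-1}\max(p,r)=\frac12\big(p^2+p+n(n-1)\big)$.
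\end{proof}

The operator $\sum pe_{pp}$ is the degree, and $\sum e_{pp}=N$. So $P_T$ is an eigenvector of $\Omega(\alpha)$, with eigenvalue in $\frac\alpha2\mathsf m(T)+\mathbb Q$.

\section{Duality}\label{s4}

\subsection{Complementary tableaux}

Suppose that $\lambda$ is contained in the rectangle $(a^n)$, and put $\lambda^c=(a-\lambda_n,\dots,a-\lambda_1)$. Let $T$ be a tableau of shape $\lambda$ with entries less than $n$, regarded as having $a$ columns, some possibly empty. Define $T^c$ by taking for its column $a+1-j$ the complement in $\{0,\dots,n-1\}$ of column $j$ of $T$. Then $(T^c)^{<k}$ is the complement of $T^{<k}$ in $(a^k)$. Hence $T\mapsto T^c$ is a bijection onto the tableaux of shape $\lambda^c$ with entries less than $n$.

Since $W_{\lambda^c}\simeq W_\lambda^*\otimes\det^a$, there is a perfect pairing $W_\lambda\times W_{\lambda^c}\to\F$, defined over $\mathbb Q$, such that
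\begin{equation}\label{pair}
\langle e_{pr}f,g\rangle+\langle f,e_{pr}g\rangle=a\delta_{pr}\langle f,g\rangle .
\end{equation}
Under $\gl_k$ it pairs only complementary shapes. So $\langle g_T,g_{S^c}\rangle=0$ for $S\ne T$. We scale the basis of the second space so that $\langle g_T,g_{T^c}\rangle=1$.

\begin{Theorem}\label{duality}
For all tableaux $S,T$ of shape $\lambda$ with entries less than $n$,
\[
\big\langle P_T(\alpha),\,P_{S^c}(1-\alpha)\big\rangle=\delta_{ST}.
\]
\end{Theorem}

\begin{proof}
By \eqref{pair}, the transpose of an element of $U(\gl_n)$ is its image under the anti-automorphism $e_{pr}\mapsto a\delta_{pr}-e_{pr}$. This map fixes $Q$ and $\sum_{p\ne r}\max(p,r)e_{pr}e_{rp}$. It changes $\sum pe_{pp}^2$ by an affine function of the degree. It sends $\mathsf m$ to $m_0-\mathsf m$, where $m_0=a\sum_rr^2$. Therefore the transpose of $\Omega(\alpha)$ is
\[
\Omega(1-\alpha)+\frac\alpha2m_0+\text{an affine function of the degree with rational coefficients}.
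\]
Since $\mathsf m(S^c)=m_0-\mathsf m(S)$, the polynomial $P_{S^c}(1-\alpha)$ is an eigenvector of this transpose, with eigenvalue in $\frac\alpha2\mathsf m(S)+\mathbb Q$. So the pairing in the theorem vanishes unless $\mathsf m(S)=\mathsf m(T)$.

Suppose that $\mathsf m(S)=\mathsf m(T)$. Two eigenvectors of $\mathsf m$ pair to zero unless their eigenvalues add up to $m_0$. By Lemma~\ref{lead} only the two leading terms contribute, and the pairing equals $\langle g_T,g_{S^c}\rangle$.
\end{proof}

\subsection{The Cauchy identity}

There is only one tableau of shape $(a^n)$ with entries less than $n$. Its Jack polynomial $J_{\min}$ is the symmetric polynomial of minimal degree of \cite[Section 5.4]{DL}. It spans the $\gl_n$-module $\det^a$, and we take it with rational coefficients. Split its $an$ variables into $x=(x_1,\dots,x_N)$ and $y$. By the Littlewood--Richardson rule, the restriction of $V_{(a^n)}$ to $\Sym_N\times\Sym_{an-N}$ contains $V_\lambda\otimes V_{\lambda^c}$ exactly once. Let $\operatorname{pr}_\lambda$ be the projection onto this component.

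\begin{Corollary}\label{cauchy}
There is a nonzero rational number $C$ such that
\[
\sum_TP_T(x;\alpha)\otimes P_{T^c}(y;1-\alpha)=C\operatorname{pr}_\lambda J_{\min}(x,y).
\]
\end{Corollary}

\begin{proof}
By Theorem~\ref{duality} the left side equals $\sum g_T\otimes g_{T^c}$, which spans the unique copy of $\det^a$ in $W_\lambda\otimes W_{\lambda^c}$. The polynomial $\operatorname{pr}_\lambda J_{\min}$ lies in this copy. It is nonzero, because the coefficients of the monomials of $J_{\min}$ span a nonzero submodule of the irreducible module $V_{(a^n)}$.
\end{proof}

\begin{Example}
Let $a=1$. Then $V_\lambda$ is the sign representation, and the $P_T$ are the antisymmetric Jack polynomials with parameter $-\alpha$. By \cite{BF} these are the products of the Vandermonde determinant with the ordinary Jack polynomials of parameter $\gamma=\alpha/(\alpha-1)$. The substitution $\alpha\mapsto1-\alpha$ inverts $\gamma$, and $J_{\min}$ is the Vandermonde determinant of $(x,y)$. So Corollary~\ref{cauchy} becomes the classical expansion of $\prod(x_i-y_j)$ in Jack polynomials with parameters $\gamma$ and $1/\gamma$.
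\end{Example}

\begin{Example}
Let $\lambda=(N)$ and $a=N$. The $P_T$ are the ordinary Jack polynomials with parameter $\alpha$, and we can take for the $g_T$ the monomial symmetric functions. The coefficient of $P_T(\alpha)$ in the monomial function $g_S$ is then the coefficient of $g_{S^c}$ in the vector-valued polynomial $P_{T^c}(1-\alpha)$, of rectangular shape $(N^{n-1})$.
\end{Example}

\subsection{Singular values}

By \eqref{xi} the $\xi_i$ are polynomial in $\alpha$. For $\alpha_0\in\mathbb C$ let $\mathcal A_\lambda(\alpha_0)$ be the algebra of operators by which the symmetric polynomials in the $\xi_i$ act, at $\alpha=\alpha_0$, on the complex form of $W_\lambda$. It need not be semisimple. Put
\[
G_\alpha(y)=\frac{(y+1)(y+\alpha-1)}{y(y+\alpha)},\qquad
\Gamma^\alpha(t)=\prod_iG_\alpha(t-\xi_i),\qquad
\Gamma_T^\alpha(t)=\prod_{u\in\Sp(T)}G_\alpha(t-u).
\]

\begin{Lemma}\label{spectra}
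The quotient $\Gamma^\alpha_T(t)/\Gamma^{1-\alpha}_{T^c}(a-1-t)$ depends on $T$ only through its shape.
\end{Lemma}

\begin{proof}
Let $\rho(y)=(y+1)/y$. Then $G_\alpha(y)=\rho(y)/\rho(y+\alpha-1)$ and $\rho(-1-y)=1/\rho(y)$. Fix a column $j$ of $T$. For $0\le m\le n$ let $\nu_m$ be the number of its entries less than $m$, and put $y_m=t+\alpha-j-\alpha m+\nu_m$.

If $m$ is an entry of the column, the corresponding element of $\Sp(T)$ is $u=\alpha m+j-\nu_m-1$. Thus $t-u=y_{m+1}$, and $G_\alpha(t-u)=\rho(y_{m+1})/\rho(y_m)$.

Otherwise $m$ lies in row $m-\nu_m+1$ and column $a+1-j$ of $T^c$. With parameter $1-\alpha$ its spectral value is $u=-\alpha m+a-j+\nu_m$. Thus $a-1-t-u=-1-y_{m+1}$, and $G_{1-\alpha}(a-1-t-u)=\rho(y_m)/\rho(y_{m+1})$.

So the column contributes $\rho(y_n)/\rho(y_0)$ to the quotient, and this depends only on $j$ and on the length of the column.
\end{proof}

\begin{Theorem}\label{singular}
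Let $\alpha_0\in\mathbb C$.
\begin{enumerate}
\item All the $P_T\in W_\lambda$ are regular at $\alpha_0$ if and only if all the $P_{T^c}\in W_{\lambda^c}$ are regular at $1-\alpha_0$.
\item If $\alpha_0\ne0,1$, transposition is an isomorphism from $\mathcal A_\lambda(\alpha_0)$ onto $\mathcal A_{\lambda^c}(1-\alpha_0)$. In particular the generalized eigenspaces on the two sides are dual, and corresponding operators have the same Jordan form.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. In the Gelfand--Tsetlin bases the two families are given by unitriangular matrices, each of which is the transposed inverse of the other.

2. By Theorem~\ref{duality} and Lemma~\ref{spectra}, the transpose of $\Gamma^\alpha(t)$ is $\Gamma^{1-\alpha}(a-1-t)$ times a scalar series in $1/t$ with constant term $1$. All coefficients are polynomial in $\alpha$, so this holds at $\alpha_0$. Now $\log G_\alpha(y)=(\alpha-1)y^{-2}+O(y^{-3})$. Hence the coefficient of $t^{-k-2}$ in $\log\Gamma^\alpha(t)$ is $(\alpha-1)(k+1)\sum\xi_i^k$ plus a combination of lower power sums. So the coefficients of $\Gamma^{\alpha_0}$ generate $\mathcal A_\lambda(\alpha_0)$ when $\alpha_0\ne1$, and those of $\Gamma^{1-\alpha_0}$ generate $\mathcal A_{\lambda^c}(1-\alpha_0)$ when $\alpha_0\ne0$.
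\end{proof}

\section{The Pieri rule}\label{s5}

In this section the entries of the tableaux are not bounded. A Pieri rule in the Macdonald case is given in \cite{BW}. We need the product of the raising and lowering coefficients, and we derive it directly.

\subsection{Partial symmetrization}

Let $\Sigma$ be a set of $N$ distinct elements of $\F$. Let $M(\Sigma)$ be the span of the simultaneous eigenvectors in $M_\lambda$ whose eigenvalues form the set $\Sigma$. It is stable under $\Sym_N$. With the convention $s_{ii}=1$, put $\mathcal S_i=\sum_{j=1}^Ns_{ij}$. This operator sends elements invariant under the stabilizer of $i$ to symmetric elements.

\begin{Lemma}\label{partial}
Let $f\in M(\Sigma)$ and $u\in\Sigma$. In the products below, $u'$ runs over $\Sigma\setminus\{u\}$.
\begin{enumerate}
\item If $f$ is symmetric and $f_u$ is its component on which $\xi_1=u$, then $\mathcal S_1f_u=\prod\big(1+\frac1{u-u'}\big)f$.
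\item If $f$ is invariant under $\Sym_{N-1}$ and $\xi_Nf=uf$, then the component of $\mathcal S_Nf$ on which $\xi_N=u$ is $\prod\big(1-\frac1{u-u'}\big)f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Put $q_k=(t-\xi_k)^{-1}\prod_{j<k}\big(1+(t-\xi_j)^{-1}\big)$. By \eqref{hecke}, $s_kq_kf=q_{k+1}f$. The vector $q_1f$ is invariant under the stabilizer of $1$. Hence
\begin{equation}\label{resolvent}
\mathcal S_1(t-\xi_1)^{-1}f=\sum_kq_kf=\Big(\prod_j\big(1+(t-\xi_j)^{-1}\big)-1\Big)f .
\end{equation}
Take the residue at $t=u$.

2. Let $\mathcal S'=\sum_{j<N}s_{j,N-1}$. It commutes with $\xi_N$, and $\mathcal S_Nf=f+\mathcal S's_{N-1}f$. By \eqref{hecke}, the component of $s_{N-1}f$ on which $\xi_N=u$ is $-(u-\xi_{N-1})^{-1}f$. The substitution $\xi_j\mapsto-\xi_{N-j}$, $s_j\mapsto s_{N-1-j}$ preserves \eqref{hecke} on the indices $1,\dots,N-1$. So \eqref{resolvent} gives
\[
\mathcal S'(t-\xi_{N-1})^{-1}f=\Big(1-\prod_{j<N}\big(1-(t-\xi_j)^{-1}\big)\Big)f .
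\]
Put $t=u$.
\end{proof}

\subsection{Raising and lowering an entry}

Let $T\pm s$ be obtained from $T$ by adding $\pm1$ to the entry in the cell $s$. Put $p_1=\sum x_i$ and $\partial=\sum\partial_i=\sum\mathcal D_i$.

\begin{Proposition}\label{pieri}
One has
\[
p_1J_T=\sum_sU(T,s)J_{T+s},\qquad \alpha\partial J_T=\sum_sD(T-s,s)J_{T-s},
\]
where the sums are over the cells for which $T+s$, respectively $T-s$, is a tableau. With $u=\alpha T(s)+c(s)$,
\begin{equation}\label{UD}
U(T,s)D(T,s)=(u+\alpha)\prod_{u'\in\Sp(T)\setminus\{u\}}G_\alpha(u-u')\ne0 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\Psi^*=\alpha\theta^{-1}\mathcal D_N$. Then $\Psi\Psi^*=\xi_N$, and $\Psi^*\Psi=\xi_1+\alpha$ by \eqref{psi} and the injectivity of $\Psi$. For symmetric $f$ one has $p_1f=\mathcal S_N\Psi f$ and $\alpha\partial f=\mathcal S_1\Psi^*f$.

Decompose $J_T=\sum f_u$ into eigenvectors of $\xi_1$. Each $\mathcal S_N\Psi f_u$ is symmetric. By \eqref{psi} its multiset of eigenvalues is $\Sp(T)$ with $u$ replaced by $u+\alpha$. So it is a multiple $U(T,s)J_{T+s}$ if $T+s$ is a tableau, and zero otherwise. The same argument, with $\xi_N$ and $\Psi^*$, gives the second expansion.

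Suppose that $T+s$ is a tableau. In $\alpha\partial J_{T+s}$, only the component of $J_{T+s}$ on which $\xi_N=u+\alpha$ contributes to $J_T$. By Lemma~\ref{partial}, this component of $\mathcal S_N\Psi f_u$ is $\prod\big(1-\frac1{u+\alpha-u'}\big)\Psi f_u$, and
\[
\mathcal S_1\Psi^*\Psi f_u=(u+\alpha)\prod\Big(1+\frac1{u-u'}\Big)J_T .
\]
This proves the formula in \eqref{UD}.

A factor could vanish only if the diagonal $c(s)+1$ contained the entry $T(s)$, or the diagonal $c(s)-1$ contained the entry $T(s)+1$. On the first diagonal, the entries above the row of $s$ are less than $T(s)$ and the others are at least $T(s)+1$. On the second, the entries left of the column of $s$ are at most $T(s)$ and the others are at least $T(s)+2$.
\end{proof}

\subsection{Rectangular shapes}

A \emph{plane partition} is a finite order ideal $\pi$ of $\N^3$. Put
\[
(h_1,h_2,h_3)=(\alpha,\,1-\alpha,\,-1),\qquad
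\varphi(y)=\prod_{m=1}^3\frac{y+h_m}{y-h_m}.
\]
The \emph{weight} of a box $\bx=(i,j,k)$ is $\chi(\bx)=ih_1+jh_2+kh_3$, and $\chi(\pi)=\sum_{\bx\in\pi}\chi(\bx)$. Two boxes have the same weight only if they differ by a multiple of $(1,1,1)$. It follows that boxes whose weights differ by $0$ or $\pm h_m$ are comparable. In particular this never happens for two distinct boxes which can be added to the same $\pi$.

Let $\lambda=(a^b)$. Its tableaux correspond to the plane partitions whose boxes satisfy $j<b$ and $k<a$: the entry in row $b-j$ and column $a-k$ is
\[
b-1-j+\#\{i:(i,j,k)\in\pi\}.
\]
Raising an entry means adding a box $\bx$, and the number $u$ of Proposition~\ref{pieri} is then $u_0+\chi(\bx)$, where $u_0=\alpha(b-1)+a-b$. The eigenvalue \eqref{L} increases by $u+\alpha/2$. So it equals $\chi(\pi)$ plus an affine function of $|\pi|$. We now write $U(\pi,\bx)$ and $D(\pi,\bx)$, and we put
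\[
\psi_\pi(y;\ell)=\frac{y+\ell}y\prod_{\bx'\in\pi}\varphi\big(y-\chi(\bx')\big).
\]

\begin{Proposition}\label{rect}
Suppose that $\bx$ can be added to $\pi$ within the bounds $j<b$, $k<a$. Then $\psi_\pi(y;a)$ has a simple pole at $\chi(\bx)$, and
\begin{equation}\label{UDrect}
U(\pi,\bx)D(\pi,\bx)=\alpha\Big(b+\frac{\chi(\bx)}{\alpha-1}\Big)\Res_{y=\chi(\bx)}\psi_\pi(y;a).
\end{equation}
If $\bx'$ is another such box, then
\begin{equation}\label{square}
\frac{U(\pi,\bx)\,U(\pi+\bx,\bx')}{U(\pi,\bx')\,U(\pi+\bx',\bx)}=\varphi\big(\chi(\bx')-\chi(\bx)\big).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{UD}, the function $(t+\alpha)\Gamma_T^\alpha(t)$ has a simple pole at $t=u$, with residue $\frac{\alpha-1}\alpha U(\pi,\bx)D(\pi,\bx)$. Put $t=u_0+y$. Since
\[
G_\alpha(y)=\frac{(y-h_2)(y-h_3)}{y(y-h_2-h_3)},
\]
the product $\Gamma_T^\alpha(t)$ for $\pi=\varnothing$ telescopes to
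\[
\frac{(y-bh_2)(y-ah_3)}{y(y-bh_2-ah_3)},
\]
and $y-bh_2-ah_3=t+\alpha$. Adding a box $\bx'$ multiplies it by $\varphi(y-\chi(\bx'))$, because $G_\alpha(y-\alpha)/G_\alpha(y)=\varphi(y)$. Hence
\[
(t+\alpha)\Gamma_T^\alpha(t)=(y-bh_2)\psi_\pi(y;a).
\]
As $j<b$ and $k<a$, the weight $\chi(\bx)$ differs from $bh_2$ and $ah_3$. This gives the first assertion and \eqref{UDrect}.

The commutator $[\partial,p_1]=N$ is a scalar. Its matrix coefficient from $\pi+\bx$ to $\pi+\bx'$ gives
\[
U(\pi+\bx,\bx')D(\pi+\bx',\bx)=D(\pi,\bx)U(\pi,\bx').
\]
So the left side of \eqref{square} equals
\[
\frac{U(\pi,\bx)D(\pi,\bx)}{U(\pi+\bx',\bx)D(\pi+\bx',\bx)}.
\]
Apply \eqref{UDrect} and $\varphi(-y)=1/\varphi(y)$.
\end{proof}

\section{Jack polynomials of plane partitions}\label{s6}

\subsection{Three differential operators}

Let $\ell$ be a second indeterminate. Let $\R=\F(\ell)[z_{pq}:p,q\in\N]$, graded by $\deg z_{pq}=p+q+1$. By MacMahon's formula, the dimension of the component $\R_d$ is the number of plane partitions of $d$.

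Write $\partial_{pq}=\partial/\partial z_{pq}$, and $\bar m=-1-m$ for $m\in\mathbb Z$. Define operators $\eps_{mk}$ ($m,k\in\mathbb Z$) by
\begin{gather*}
\eps_{pr}=\sum_sz_{ps}\partial_{rs},\qquad
\eps_{\bar q\bar s}=-\sum_rz_{rs}\partial_{rq},\qquad
\eps_{\bar qp}=\partial_{pq},\qquad
\eps_{p\bar q}=\ell z_{pq}-\sum_{r,s}z_{ps}z_{rq}\partial_{rs},
\end{gather*}
where $p,q,r,s\in\N$. The operator $\eps_{mk}$ has degree $m-k$. One has $\sum\eps_{mm}=0$, and $\sum m\eps_{mm}$ is the degree.

\begin{Definition}
With $m,p,r$ running over $\mathbb Z$, let $E=\sum_m\eps_{m+1,m}$, $F=\sum_m\eps_{m,m+1}$, and
\[
H=\sum_m\Big(\frac{2\alpha-1}4m(m+1)-\frac\ell2m\Big)\eps_{mm}
+\sum_{p>r}\Big(\frac{p-r}2\,\eps_{pr}\eps_{rp}+\sum_{0<\delta<p-r}\delta\,\eps_{r+\delta,r}\,\eps_{p-\delta,p}\Big).
\]
\end{Definition}

These sums are finite on each polynomial. Indeed, a polynomial of degree at most $d$ is killed by $\eps_{mm}$ for every $m$ outside $[-d,d-1]$, whereas for $m\ne k$ the operator $\eps_{mk}$ changes the eigenvalues of $\eps_{mm}$ and $\eps_{kk}$. So a term containing an index outside this interval acts by zero between components of degree at most $d$. For the term $\eps_{pr}\eps_{rp}$, apply this remark to its right factor.

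\begin{Lemma}\label{stable}
Let $a,d\ge1$ and $b\ge d$ be integers, and put $\ell=a$. The span of the $J_T$ of shape $(a^b)$ with $|\pi|\le d$ embeds in the space of polynomials in $z$ of degree at most $d$. The image of $J_T$ is homogeneous of degree $|\pi|$, and the embedding is onto if $a\ge d$. Within this range of degrees:
\begin{enumerate}
\item $p_1$ acts as $E$;
\item $\partial$ acts as $bF+\sum_m(m+1)\eps_{m,m+1}$;
\item $J_T$ is an eigenvector of $H$ with eigenvalue $\chi(\pi)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $n=b+c$ with $c\ge d$, and shift the indices of $\gl_n$ by $-b$, so that they run over $[-b,c-1]$. The irreducible module $W_{(a^b)}$ is isomorphic to the span of the products of $a$ maximal minors of an $n\times b$ matrix with rows $\mathbf y_m$, where $e_{mk}$ acts as $\mathbf y_m\cdot\partial/\partial\mathbf y_k$. Such a function has the form $\det(\mathbf Y_-)^af(\mathbf Y_+\mathbf Y_-^{-1})$, where $\mathbf Y_-$ has rows $\mathbf y_{\bar0},\mathbf y_{\bar1},\dots$ and $\mathbf Y_+$ has rows $\mathbf y_0,\mathbf y_1,\dots$. By the chain rule, $e_{mk}$ acts on the polynomial $f(z)$ as $\eps_{mk}$, except that $e_{mm}=\eps_{mm}+a$ for $m<0$. This is the embedding. For $a\ge d$ it is onto by comparison of dimensions.

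The terms of $E$, $F$ and $H$ with an index outside $[-b,c-1]$ act by zero. In the shifted indices $p_1=\sum e_{m+1,m}$ and $\partial=\sum(m+1+b)e_{m,m+1}$. This proves 1 and 2.

For 3, write $\max(\vartheta_i,\vartheta_j)=\frac12(\vartheta_i+\vartheta_j)+\frac12|\vartheta_i-\vartheta_j|$ in Proposition~\ref{twobody}. A rectangle has a single corner, so $\sum_{j\ne i}\sigma_{ij}$ is the scalar $a-b$. Hence $\sum_{i<j}(\vartheta_i+\vartheta_j)K_{ij}=(a-b)\sum\vartheta_i$ on symmetric elements. Before shifting the indices we also have
\[
\sum_{i<j}|\vartheta_i-\vartheta_j|K_{ij}=\sum_{p>r}(p-r)e_{pr}e_{rp}-\sum_p\frac{p(p+1)}2e_{pp}.
\]
It follows that $L-H$ is an affine function of the degree. So $J_T$ is an eigenvector of $H$, with eigenvalue $\chi(\pi)$ plus an affine function of $|\pi|$. This function is zero, because $H1=0$ and $Hz_{00}=0$.
\end{proof}

\subsection{Construction of the polynomials}

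For $y\in\F$ put $[y]=y$ if $y\ne0$, and $[0]=1$. If $\bx$ can be added to $\pi$, define
\begin{align*}
A(\pi,\bx)&=\prod_{\bx'\in\pi}\frac{[y+h_1][y+h_2][y+h_3]}{[y]},\\
B(\pi,\bx)&=\frac{\chi(\bx)+\ell}{[\chi(\bx)]}\prod_{\bx'\in\pi}\frac{[y]}{[y-h_1][y-h_2][y-h_3]},
\end{align*}
where $y$ stands for $\chi(\bx)-\chi(\bx')$. The function $\psi_\pi$ is a quotient of products of monic linear factors. Its pole at $\chi(\bx)$ is simple, by Proposition~\ref{rect} with $a$ and $b$ large. Therefore
\begin{equation}\label{AB}
A(\pi,\bx)B(\pi,\bx)=\Res_{y=\chi(\bx)}\psi_\pi(y;\ell).
\end{equation}

\begin{Theorem}\label{plane}
There is a unique family $(J_\pi)$ in $\R$, indexed by plane partitions, such that
\[
J_\varnothing=1,\qquad HJ_\pi=\chi(\pi)J_\pi,\qquad EJ_\pi=\sum_{\bx}A(\pi,\bx)J_{\pi+\bx}.
\]
It has the following properties.
\begin{enumerate}
\item $J_\pi$ is homogeneous of degree $|\pi|$, with coefficients in $\F[\ell]$, and the $J_\pi$ form a basis of $\R$.
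\item $FJ_\pi=\sum_{\bx}B(\pi-\bx,\bx)J_{\pi-\bx}$.
\item If $\ell=a$ is a positive integer, every box of $\pi$ has $k<a$, and $b\ge|\pi|$, then $J_\pi$ is a nonzero multiple of the vector-valued Jack polynomial $J_T$ of shape $(a^b)$ attached to $\pi$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The boxes which can be added to $\pi$ have distinct weights. So the conditions force
\begin{equation}\label{rec}
J_{\pi+\bx}=\frac1{A(\pi,\bx)}\prod_{\bx'\ne\bx}\frac{H-\chi(\pi+\bx')}{\chi(\bx)-\chi(\bx')}\;EJ_\pi ,
\end{equation}
where $\bx'$ runs over the other addable boxes. This proves uniqueness. For existence, choose a removable box of each nonempty plane partition, and define the $J_\pi$ by \eqref{rec}. They are homogeneous, with coefficients in $\F[\ell]$. Assertion 3 follows by induction from \eqref{rec}, Proposition~\ref{pieri} and Lemma~\ref{stable}.

Fix $d$, take integers $a,b>d$, and consider plane partitions of size at most $d$. Put $S(y)=(y+h_1)(y+h_2)(y+h_3)/y$. Then $S(y)/S(-y)=\varphi(y)$, so $A$ satisfies the same relation \eqref{square} as $U$. Any two orders of adding the boxes of a plane partition are connected by exchanges of consecutive incomparable boxes. Hence the product of the ratios $U/A$ along a chain from $\varnothing$ to $\pi$ depends only on $\pi$. We can therefore rescale the $J_T$ so that $U=A$ and the polynomial attached to $\varnothing$ is $1$.

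By Lemma~\ref{stable} the rescaled $J_T$ satisfy the conditions of the theorem in degrees at most $d$. They therefore satisfy \eqref{rec}, and are the values of the $J_\pi$ at $\ell=a$. In particular they do not depend on $b$. So the required identities hold for all large integers $\ell$, hence identically. Linear independence at $\ell=a$ implies linear independence over $\F(\ell)$, and this gives 1.

Finally, by Lemma~\ref{stable}, $F$ is the difference of the operators $\partial$ for $b+1$ and for $b$. Subtract the corresponding formulas \eqref{UDrect} and use \eqref{AB}. This gives 2 for all large integers $\ell$, hence identically.
\end{proof}

\begin{Example}
In degree $1$ the polynomial is $\ell z_{00}$. In degree $2$ one finds
\[
Hz_{10}=\alpha z_{10}+(\ell-1)z_{00}^2+(2\ell-1)z_{01},\qquad
Hz_{00}^2=-z_{00}^2-2z_{01},\qquad Hz_{01}=(1-\alpha)z_{01}.
\]
The three polynomials, with eigenvalues $\alpha$, $1-\alpha$ and $-1$, are
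\begin{gather*}
\frac\ell{2(\alpha-1)}\Big(z_{10}+\frac{\ell-1}{\alpha+1}z_{00}^2+\frac{2\ell\alpha-\alpha+1}{(\alpha+1)(2\alpha-1)}z_{01}\Big),\\
\frac{\ell(\ell+1-\alpha)}{(2\alpha-1)(2-\alpha)}z_{01},\qquad
\frac{\ell(\ell-1)}{2(1-\alpha^2)}\Big(z_{00}^2+\frac2{2-\alpha}z_{01}\Big).
\end{gather*}
\end{Example}

\begin{Example}
For $\ell=1$ the minors of the matrix $(z_{pq})$ correspond, up to sign, to the Schur functions. By assertion 3, the $J_\pi$ with $\pi$ in the plane $k=0$ are then multiples of the ordinary Jack polynomials with parameter $\alpha/(\alpha-1)$.
\end{Example}

\subsection{The Cauchy identity}

Let $Z=(z_{pq})$, and let $W=(w_{pq})$ be a second matrix of variables. Consider the formal series
\[
\mathcal K=\det(1-ZW)^\ell=\exp\Big(-\ell\sum_{k\ge1}\frac{\operatorname{tr}(ZW)^k}k\Big).
\]
Each of its monomials has the same degree in $z$ as in $w$. A superscript will indicate the variables on which an operator acts.

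\begin{Lemma}\label{kernel}
One has $E^z\mathcal K=-F^w\mathcal K$ and $H^z(\alpha)\mathcal K=H^w(1-\alpha)\mathcal K$.
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{inv}
\eps^z_{mk}\mathcal K=-\eps^w_{\bar m\bar k}\mathcal K .
\end{equation}
It suffices to do so when $\ell=a$ is a positive integer, $Z$ is truncated to size $c\times b$, $W$ is truncated to size $b\times c$, and $m,k\in[-b,c-1]$. Indeed the coefficients are polynomial in $\ell$, and these operators commute with the truncation. Use the realization in the proof of Lemma~\ref{stable}, with rows $\mathbf y_m$ for $z$ and $\mathbf y'_m$ for $w$. Consider the $a$th power of the determinant of the square matrix with rows $(\mathbf y_m,\mathbf y'_{\bar m})$. The operator $e^z_{mk}+e^w_{\bar m\bar k}$ acts on it as $a\delta_{mk}$. Up to sign it is represented by
\[
\det\begin{pmatrix}1&W\\ Z&1\end{pmatrix}^a=\det(1-ZW)^a .
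\]
Exactly one of $m$, $\bar m$ is negative, so \eqref{inv} follows.

The first assertion is immediate from \eqref{inv}. For the second, transfer each term of $H^z$ to the variables $w$, which reverses the order of the factors. The quadratic terms indexed by $(p,r)$ become those indexed by $(\bar r,\bar p)$. The degree is preserved. The sum $\sum m(m+1)\eps_{mm}$ changes sign, because $\bar m(\bar m+1)=m(m+1)$. This change of sign replaces $\alpha$ by $1-\alpha$.
\end{proof}

Let $\pi'$ be the image of $\pi$ under $(i,j,k)\mapsto(j,i,k)$. List the boxes of $\pi$ in an order in which they can be added, and let $\chi_1,\dots,\chi_d$ be their weights. Put
\[
c_\pi=(-1)^d\prod_{r=1}^d\frac{[\chi_r]}{\chi_r+\ell}\ \prod_{1\le r<s\le d}\frac{\prod_{m=1}^3[\chi_s-\chi_r+h_m][\chi_s-\chi_r-h_m]}{[\chi_s-\chi_r]^2}.
\]

\begin{Theorem}\label{cauchy3}
The number $c_\pi$ does not depend on the order chosen, and
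\[
\det(1-ZW)^\ell=\sum_\pi c_\pi\,J_\pi(z;\alpha)\,J_{\pi'}(w;1-\alpha).
\]
\end{Theorem}

\begin{proof}
Put $J^*_\rho=J_{\rho'}(w;1-\alpha)$. The substitution $\alpha\mapsto1-\alpha$ exchanges $h_1$ and $h_2$. So the family $(J^*_\rho)$ has the same eigenvalues $\chi$ and the same coefficients $A$, $B$ as $(J_\rho)$.

Expand $\mathcal K=\sum c_{\pi,\rho}J_\pi J^*_\rho$ over the pairs with $|\pi|=|\rho|$. Then $c_{\varnothing,\varnothing}=1$. By Lemma~\ref{kernel}, $c_{\pi,\rho}=0$ unless $\chi(\pi)=\chi(\rho)$, and for $|\sigma|=|\pi|-1$
\begin{equation}\label{crec}
\sum_{\bx}A(\pi-\bx,\bx)\,c_{\pi-\bx,\sigma}=-\sum_{\bx}B(\sigma,\bx)\,c_{\pi,\sigma+\bx}.
\end{equation}

We show by induction on the degree that $c_{\pi,\rho}=0$ for $\pi\ne\rho$. Suppose that $c_{\pi,\rho}\ne0$, and let $\sigma$ be $\rho$ with one box removed. The boxes which can be added to $\sigma$ have distinct weights, so the right side of \eqref{crec} has exactly one nonzero term. By induction the left side vanishes unless $\sigma\subset\pi$. Thus $\pi$ and $\rho$ are both obtained by adding a box to $\sigma$. Since $\chi(\pi)=\chi(\rho)$, they are equal.

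Now \eqref{crec} reads
\[
c_{\sigma+\bx,\sigma+\bx}=-\frac{A(\sigma,\bx)}{B(\sigma,\bx)}\,c_{\sigma,\sigma}.
\]
Multiplying along any chain from $\varnothing$ to $\pi$ gives $c_{\pi,\pi}=c_\pi$.
\end{proof}

\subsection{Triality}

The three axes come from the entries, the rows and the columns of a tableau. Nevertheless the Pieri rules treat them alike. For $\gamma\in\Sym_3$ put
\[
t=-h_{\gamma(3)},\qquad\tilde\alpha=h_{\gamma(1)}/t,\qquad\tilde\ell=\ell/t .
\]
Let $\tilde\pi$ be the image of $\pi$ under $(i_1,i_2,i_3)\mapsto(i_{\gamma(1)},i_{\gamma(2)},i_{\gamma(3)})$. A tilde on an operator or a function means that it is taken with parameters $(\tilde\alpha,\tilde\ell)$.

\begin{Corollary}
There is a linear automorphism of $\R$ which sends each $J_\pi$ to a multiple of $\tilde J_{\tilde\pi}$ and transforms $E$, $F$, $H$ into $\tilde E$, $t\tilde F$, $t\tilde H$.
\end{Corollary}

\begin{proof}
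One has $\chi(\pi)=t\tilde\chi(\tilde\pi)$, $\varphi(ty)=\tilde\varphi(y)$ and $\psi_\pi(ty;\ell)=\tilde\psi_{\tilde\pi}(y;\tilde\ell)$. So $A$ and $\tilde A$ have the same ratios \eqref{square}. As in the proof of Theorem~\ref{plane}, we can rescale the $\tilde J_{\tilde\pi}$ so that $E$ and $\tilde E$ have the same matrix. By \eqref{AB} the matrix of $F$ is then $t$ times that of $\tilde F$.
\end{proof}

\section{Conclusion}

The quadratic Cherednik--Dunkl operator acts on the symmetric vector-valued polynomials through one element of $U(\gl_n)$, the same for all shapes. Its behaviour under the antipode gives the duality $\alpha\leftrightarrow1-\alpha$. For rectangles the number of columns becomes a continuous parameter $\ell$, and one obtains Jack polynomials for all plane partitions, with a differential equation, Pieri rules and a Cauchy identity.

These results do not settle the problem of singular values posed in \cite{DL}. Theorem~\ref{singular} shows that the problem is the same for $(\lambda,\alpha)$ and $(\lambda^c,1-\alpha)$, but it does not determine the Jordan forms or classify the polynomials of highest weight. Also, only one of the three transpositions of the axes is accompanied here by an explicit kernel. It would be interesting to find kernels for the other two, and to extend \eqref{main1} and \eqref{main2} to the Macdonald polynomials of \cite{DL2}.

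\end{document}
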